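\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lmm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\NN}{\mathbb N}
\newcommand{\II}{\mathcal I}
\newcommand{\MM}{\mathfrak M}
\newcommand{\sth}{\mathrel{:}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Rough Stabilisers under Finite Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a rough definably amenable symmetric subset of a group. If $A^2$ has finite rough measure then, up to infinitesimals, $A^3$ contains a coset of a subgroup $H\subseteq A^4$ which is type-definable without parameters and has boundedly many cosets meeting $A$. If $A^3$ has finite rough measure, $H$ is normal of bounded index in $\langle A\rangle$. None of these exponents can be lowered.
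\end{abstract}

\maketitle

\section*{Introduction}
Hrushovski's Lie Model Theorem \cite[Theorem 4.2]{H12}, which underlies the classification of finite approximate subgroups in \cite{BGT12}, is proved by factoring out a type-definable normal subgroup of $\langle A\rangle$ which has bounded index and lies in $A^4$. There are two standard constructions of such a subgroup.

The first is the Stabilizer Theorem \cite[Theorem 3.5]{H12}, which also finds a coset of the subgroup inside $A^3$. It needs an ideal which is $S_1$ on $A^3$ and invariant under both translations and automorphisms. Rodr\'\i guez Fanlo extended it to piecewise hyperdefinable groups \cite[Theorem 3.28]{RF22}, and applied it with Hrushovski to metric groups \cite{HR22}. In these applications, invariance under automorphisms is obtained by expanding the language.

The second, due to Massicot and Wagner \cite{MW15} after Sanders \cite{S10}, keeps the language but uses the numerical values of an invariant measure; see \cite{HKP22,RF25} for abstract versions. Rodr\'\i guez Fanlo and Wagner carried it over to a sequence $(\mu_i)_{i\in\NN}$ of rough measures, working modulo a group $T_\omega$ of infinitesimals. Their main result \cite[Theorem 1]{RW22} assumes that \emph{every} power $A^m$ has finite $\mu_i$-measure for large $i$, and gives a normal subgroup of bounded index between $T_\omega$ and $A^4T_\omega$, type-definable with parameters. For definably amenable approximate subgroups, Massicot had removed the parameters at the price of replacing $A^4$ by $A^8$ (see \cite{M18} and the introduction of \cite{HKP22}).

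Here we reduce the finiteness hypothesis of \cite{RW22} to the lowest possible power of $A$, and remove the parameters without any loss in the exponent. The definitions are recalled in Section \ref{s:narrow}.

\begin{theorem}\label{t:main} Let $A$ be $T$-rough definably amenable with respect to $(\mu_i)_{i\in\NN}$, with $\mu_i(A^2)<\infty$ for infinitely many $i$. Then there is a subgroup $H$, type-definable without parameters, with the following properties.
\begin{enumerate}
\item $T_\omega\subseteq H\subseteq A^4T_\omega$, and boundedly many left cosets of $H$ cover $A$.
\item $Ha\subseteq A^3T_\omega$ for some $a\in A$.
\item $H$ is normal of bounded index in $\langle AT_\omega\rangle$ if and only if $A^2$ is a $T_i$-rough approximate subgroup for every $i\in\NN$.
\item The conditions in \textup{(3)} hold if $\mu_i(A^3)<\infty$ for infinitely many $i$.
\end{enumerate}
\end{theorem}

In Section \ref{s:examples} we show that neither the exponents in the two finiteness hypotheses nor those in (1) and (2) can be lowered. As far as we know, the bound $A^4$ without parameters is new even for definably amenable approximate subgroups.

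The measures are used only to verify a chain condition for an ideal of definable subsets of $A$. We prove the result for any ideal with this chain condition (Theorem \ref{t:ideal}). The ideal need not come from a measure, and need not be invariant under translations or under automorphisms.

For metric groups, \cite[Corollary 2]{RW22} assumes a bound on the discretisation numbers of $A^4$. The cube is enough, and the square already gives a subgroup:

\begin{cor}\label{c:metric} Let $n\in\{2,3\}$, and let $\ell$ and $K_i$, $i\in\NN$, be positive integers. For each $m\in\NN$, let $G_m$ be a metric group, $(r_{i,m})_{i\le m}$ positive reals with $\max\{\ell,2\}\cdot r_{i,m}\le r_{i-1,m}$, and $A_m\subseteq G_m$ an $(\ell,r_{0,m})$-Lipschitz symmetric subset with
\[\mathrm N_{r_{i,m}}(A_m^n)\le K_i\cdot\mathrm N_{r_{i,m}}(A_m)<\infty\quad\text{for all }i\le m.\]
Take a non-principal ultraproduct in the language of groups with predicates $A$ and $T_i$ for $A_m$ and for the balls of radius $r_{i,m}$. Then:
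\begin{enumerate}
\item There is a subgroup $H$ as in Theorem \ref{t:main}.
\item If $n=3$, then $H$ is normal of bounded index in $\langle AT_\omega\rangle$. If moreover $K_i=K$ for all $i$, then $A^2$ is a $T_\omega$-rough $K^3$-approximate subgroup.
\end{enumerate}
\end{cor}

Part (2) supplies the two facts from which the connected Lie model is deduced in \cite[Section 3]{RW22}.

The group $H$ is explicit: it is generated by $T_\omega$ and the quotients $a_0^{-1}a_1$ taken from indiscernible sequences in $A$. In Section \ref{s:confined} we pass the chain condition from $A$ to $H$. In Section \ref{s:stab} we run Sanders's minimisation with a closure operator in place of a measure, and then eliminate the parameters by a topological argument.\medskip

\textbf{Notations:} We follow \cite{RW22}. Let $G$ be a group definable in an $\mathtt L$-structure $\MM$, and $A\subseteq G$ a definable symmetric subset, i.e.\ $1\in A=A^{-1}$. Let $T=(T_i\sth i\in\NN)$ be definable symmetric subsets of $G$ with $T_{i+1}^2\subseteq T_i$ and $a^{-1}T_{i+1}a\subseteq T_i$ for all $a\in A$. We assume that $G$, $A$ and the $T_i$ are definable without parameters; the language need not contain anything else. Then $T_\omega\coloneqq\bigcap_iT_i$ is a normal subgroup of $\Gamma\coloneqq\langle AT_\omega\rangle=\bigcup_mA^mT_\omega$.

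Fix a cardinal $\theta\ge2^{|\mathtt L|}$, where $|\mathtt L|$ counts formulas, and put $\rho\coloneqq2^{2^\theta}$. We take $\MM$ to be $\kappa$-saturated and strongly $\kappa$-homogeneous for a strong limit cardinal $\kappa$ of cofinality greater than $\rho$; this is harmless by Remark \ref{r:saturation}. \emph{Small} and \emph{bounded} mean of size less than $\kappa$. Models are small elementary substructures, type-definable sets are defined over small sets, and types over small sets are identified with their sets of realisations. A set is \emph{$C$-invariant} if $\Aut(\MM/C)$ preserves it. We use the Erd\H os--Rado Theorem in the form $(2^\nu)^+\to(\nu^+)^2_\nu$ for infinite $\nu$.

\section{Narrow Sets}\label{s:narrow}
We first recall the definitions of \cite{RW22}. A \emph{$T_i$-rough measure} is an increasing subadditive function $\mu$ from the definable subsets of $G$ to $[0,\infty]$ such that $\mu(X\cup Y)=\mu(X)+\mu(Y)$ whenever $X\cap YT_i=\emptyset$. The set $A$ is \emph{$T$-rough definably amenable} with respect to $(\mu_i)_{i\in\NN}$ if each $\mu_i$ is a left invariant $T_i$-rough measure with $\mu_i(A)=1$. A symmetric set $B$ is a \emph{$Z$-rough $K$-approximate subgroup} if $K$ left translates of $BZ$ cover $B^2$; we omit $K$ when any finite value will do.

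From now on, $\II$ is a proper ideal of the boolean algebra of definable subsets of $A$.

\begin{definition} A \emph{piece} is a pair $(z,U)$ with $z\in G$, $U\subseteq A$ definable and $U\notin\II$. Two pieces $(z,U)$ and $(w,V)$ \emph{overlap at scale $j$} if
\[U\cap z^{-1}wVT_j\notin\II\quad\text{and}\quad V\cap w^{-1}zUT_j\notin\II.\]
A set $Z\subseteq G$ is \emph{$\nu$-narrow} if, for every $j\in\NN$ and every family of pieces $(z_\alpha,U_\alpha)_{\alpha<\nu^+}$ with $z_\alpha\in Z$, two members with distinct indices overlap at scale $j$.
\end{definition}

\begin{lmm}\label{l:measure} Let $A$ be $T$-rough definably amenable with respect to $(\mu_i)_{i\in\NN}$, and let $\II$ consist of the definable $U\subseteq A$ with $\mu_i(U)=0$ for all large $i$. If $Z$ is definable and $\mu_i(ZA)<\infty$ for all $i$, then $Z$ is $2^{\aleph_0}$-narrow.
\end{lmm}
\begin{proof} Suppose that no two of the pieces $(z_\alpha,U_\alpha)$, with $\alpha<(2^{\aleph_0})^+$ and $z_\alpha\in Z$, overlap at scale $j$. Put $V_{\alpha\beta}=U_\alpha\cap z_\alpha^{-1}z_\beta U_\beta T_j$. Colour $\{\alpha,\beta\}$ by some $i_0\ge j$ such that one of $V_{\alpha\beta}$ and $V_{\beta\alpha}$ is $\mu_i$-null for all $i\ge i_0$. By Erd\H os--Rado there is an uncountable homogeneous set, say of colour $i_0$. Since $U_\alpha\notin\II$, there are $i\ge i_0$ and $\delta>0$ such that $\mu_i(U_\alpha)\ge\delta$ for infinitely many $\alpha$ in this set.

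Take $n$ of these indices. Remove from each $U_\alpha$ the $\mu_i$-null sets among the $V_{\alpha\beta}$, where $\beta$ ranges over the other $n-1$ indices. The remaining sets $U'_\alpha$ satisfy $\mu_i(U'_\alpha)\ge\delta$. For $\alpha\ne\beta$ we have $z_\alpha U'_\alpha\cap z_\beta U'_\beta T_i=\emptyset$, since $T_i\subseteq T_j$ and this condition is symmetric in $\alpha$ and $\beta$. Thus $n\delta\le\mu_i(ZA)$, which is false for large $n$.
\end{proof}

\begin{remark} The ideals of \cite{H12} give further examples. Let $\II$ be the restriction to $A$ of an ideal which is invariant under left translations and automorphisms, and is $S_1$ on $A^2$. Then $A$ is $\theta$-narrow if $\theta\ge\beth_{(2^{|\mathtt L|})^+}$. Otherwise we could extract an indiscernible sequence of sets $z_\alpha U_\alpha\subseteq A^2$ outside the ideal with pairwise intersections in it.
\end{remark}

\begin{definition} For a small set $C$, let $P_C$ be the set of all $a_0^{-1}a_1$, where $(a_n)_{n\in\NN}$ is a possibly constant $C$-indiscernible sequence in $A$. Put $H_C\coloneqq\langle P_C\rangle T_\omega$ and $H\coloneqq H_\emptyset$.
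\end{definition}
By saturation, $P_C$ is type-definable over $C$, and it is symmetric since indiscernible sequences can be reversed. If $C\subseteq D$ then $P_D\subseteq P_C$, and $\sigma(P_C)=P_{\sigma(C)}$ for $\sigma\in\Aut(\MM)$. None of this depends on $\II$. The next lemma is standard.

\begin{lmm}\label{l:lascar} Let $C$ be small.
\begin{enumerate}
\item If $q\subseteq A$ is a complete type over a model containing $C$, then $q^{-1}q\cup qq^{-1}\subseteq P_C^2$. In particular, $A$ meets boundedly many left cosets of $H_C$.
\item If $A$ meets boundedly many left cosets of a $C$-invariant subgroup $K$, then $P_C\subseteq K$.
\end{enumerate}
\end{lmm}
\begin{proof} (1) Let $M$ be the model and $a,b\in q$. Take a Morley sequence $(c_n)_{n\in\NN}$ over $Mab$ of a global coheir of $q$. Both $a,c_0,c_1,\ldots$ and $b,c_0,c_1,\ldots$ are $M$-indiscernible, so $a^{-1}b=(a^{-1}c_0)(b^{-1}c_0)^{-1}\in P_C^2$. The same applies to the type $q^{-1}\subseteq A$.

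(2) Extend a $C$-indiscernible sequence $(a_n)_{n\in\NN}$ in $A$ until two of its terms lie in the same left coset of $K$. By invariance, $a_0^{-1}a_1\in K$.
\end{proof}

\section{Confined Sets}\label{s:confined}
In this section and the next, assume that $A$ is $\theta$-narrow. The powers of $A$ need not be narrow, but we shall see that $H$ is. This is a qualitative counterpart of Tao's passage from small doubling to approximate subgroups \cite[Section 4]{T08}. Since $\II$ is not invariant, we use a notion which does not mention it.

\begin{definition} A set $Z\subseteq G$ is \emph{confined} if, for every small $\nu\ge2^\theta$, every family of $(2^\nu)^+$ elements of $Z$ has a subfamily of size $(2^\nu)^+$ lying in a single left translate of $AT_\omega$.
\end{definition}

\begin{lmm}\label{l:confined} The confined sets are closed under subsets, left translations, automorphisms of $\MM$, right multiplication by $T_\omega$ and unions of at most $\rho$ sets. Moreover, if $Z$ is confined, then:
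\begin{enumerate}
\item If $Y\subseteq\Gamma$ and $AY$ is confined, so is $ZY$.
\item If $\nu\ge2^\theta$ is small and $A$ meets at most $2^\nu$ left cosets of a subgroup $K\supseteq T_\omega$, so does $Z$.
\item $Z$ is $\rho$-narrow.
\end{enumerate}
\end{lmm}
\begin{proof} The closure properties are immediate; for unions, note that $(2^\nu)^+$ is regular and greater than $\rho$. For (1), a family in $ZY$ has a subfamily of the same size in some $gAT_\omega Y=gAYT_\omega$, and this set is confined. For (2), each $gAT_\omega$ meets at most $2^\nu$ left cosets of $K$.

For (3), take $j\in\NN$ and $\rho^+$ pieces $(z_\alpha,U_\alpha)$ with $z_\alpha\in Z$. We may assume $z_\alpha\in ga_\alpha T_\omega$ with $g$ fixed and $a_\alpha\in A$. Some $(a_\alpha,U_\alpha)$ and $(a_\beta,U_\beta)$ overlap at scale $j+1$. Now
\[a_\alpha^{-1}a_\beta U_\beta T_{j+1}\subseteq z_\alpha^{-1}z_\beta U_\beta T_\omega T_{j+1}\subseteq z_\alpha^{-1}z_\beta U_\beta T_j,\]
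and likewise with $\alpha$ and $\beta$ exchanged. So the original two pieces overlap at scale $j$.
\end{proof}

Let $S$ be the set of $g\in G$ such that $(1,A)$ and $(g,A)$ overlap at every scale. It is symmetric, and $S\subseteq A^2T_\omega$ by saturation. It need not be type-definable.

\begin{lmm}\label{l:cover} Every $\theta$-narrow set $Z$ is covered by at most $2^\theta$ left translates of $S$.\end{lmm}
\begin{proof} Let $E\subseteq Z$ be maximal with $e^{-1}e'\notin S$ for distinct $e,e'\in E$, so $Z\subseteq ES$. Colour $\{e,e'\}$ by a scale at which $(e,A)$ and $(e',A)$ do not overlap. There is no homogeneous set of size $\theta^+$, whence $|E|\le2^\theta$ by Erd\H os--Rado.
\end{proof}

The next proof adapts the pressing down argument by which chain conditions yield calibres of compact spaces; cf.\ \cite{AT82}.

\begin{lmm}\label{l:calibre} The set $AS$ is confined.\end{lmm}
\begin{proof} Let $\nu\ge2^\theta$ be small, $\lambda=(2^\nu)^+$ and $g_\alpha\in AS$ for $\alpha<\lambda$. For a non-empty finite $s\subseteq\lambda$, put $Y_s^j=\bigcap_{\alpha\in s}g_\alpha AT_j$. Call $s$ \emph{positive} if there is $a_s\in A$ such that $A\cap a_s^{-1}Y_s^j\notin\II$ for all $j$. Singletons are positive by the definition of $S$, and non-empty subsets of positive sets are positive. Call two positive sets \emph{compatible} if their union is positive. An \emph{antichain} is a family of pairwise incompatible positive sets.

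We claim that antichains have size at most $2^\theta$. Otherwise, well-order a larger one, and colour $s<t$ by some $j$ with $A\cap a_s^{-1}(Y_s^j\cap Y_t^j)\in\II$. There is a homogeneous set of size $\theta^+$, say of colour $j$. Put $U_s=A\cap a_s^{-1}Y_s^{j+1}$. As $Y_t^{j+1}T_{j+1}\subseteq Y_t^j$, for $s<t$ in the homogeneous set we get
\[U_s\cap a_s^{-1}a_tU_tT_{j+1}\subseteq A\cap a_s^{-1}(Y_s^j\cap Y_t^j)\in\II.\]
So the pieces $(a_s,U_s)$ contradict the narrowness of $A$.

For each $\alpha<\lambda$, let $\mathcal A_\alpha$ be a maximal antichain among the positive $s\subseteq\alpha$ which are incompatible with $\{\alpha\}$. If $\alpha$ has cofinality $\nu^+$, then $\bigcup\mathcal A_\alpha$ has an upper bound below $\alpha$. Such $\alpha$ form a stationary set, so by Fodor's Lemma one bound $\gamma<\lambda$ works for $\lambda$ many of them. There are at most $(2^\nu)^\nu<\lambda$ antichains of subsets of $\gamma+1$. Hence there is $J\subseteq\lambda$ of size $\lambda$ on which $\mathcal A_\alpha$ takes a constant value $\mathcal A$.

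We show by induction on the size that all non-empty finite subsets of $J$ are positive. Let $s\subseteq J$ be positive, and $\alpha\in J$ with $\alpha>\max s$. For $\beta\in s$, every member of $\mathcal A=\mathcal A_\beta$ is incompatible with $\{\beta\}$, and so with $s$. By the maximality of $\mathcal A=\mathcal A_\alpha$, the set $s$ is compatible with $\{\alpha\}$, as required.

In particular, $Y_s^j\ne\emptyset$ for all such $s\subseteq J$ and all $j$. By saturation there is $x\in\bigcap_{\alpha\in J}g_\alpha AT_\omega$, and then $g_\alpha\in xAT_\omega$ for all $\alpha\in J$.
\end{proof}

\begin{proposition}\label{p:confined} The group $H$ is confined, and hence $\rho$-narrow. For every small $C$, the subgroup $H_C$ is normal of bounded index in $H$.
\end{proposition}
\begin{proof} By Lemmas \ref{l:calibre} and \ref{l:confined}(1), each $AS^n$ is confined, and therefore so is the group $\Sigma=\langle S\rangle T_\omega$. By Lemma \ref{l:cover}, $A\subseteq E\Sigma$ with $|E|\le2^\theta$.

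Call two subgroups \emph{commensurate} if their intersection has index at most $\rho$ in both. This is an equivalence relation. For $\sigma\in\Aut(\MM)$, both $\Sigma$ and $\sigma(\Sigma)$ are confined, and $A$ meets at most $2^\theta$ left cosets of either. So they are commensurate by Lemma \ref{l:confined}(2). It follows that
\[R=\{g\in\Gamma\sth g\Sigma g^{-1}\text{ is commensurate with }\Sigma\}\]
is a $\emptyset$-invariant subgroup. It contains $\Sigma$, so $P_\emptyset\subseteq R$ by Lemma \ref{l:lascar}(2).

Since $P_\emptyset\subseteq A^{-1}A\subseteq\Sigma E^{-1}E\Sigma$, we get $P_\emptyset\subseteq\Sigma(E^{-1}E\cap R)\Sigma$. For $g\in R$, the double coset $\Sigma g\Sigma$ is a union of at most $\rho$ left cosets of $\Sigma$. Thus $\Sigma P_\emptyset\subseteq F\Sigma$ for some $F$ with $|F|\le\rho$, and by induction $P_\emptyset^n\subseteq F^n\Sigma$. So at most $\rho$ left cosets of $\Sigma$ cover $H$, and $H$ is confined.

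By Lemmas \ref{l:lascar}(1) and \ref{l:confined}(2), $H_C$ has bounded index in $H$. Its normal core in $H$ is $C$-invariant, contains $T_\omega$ and has bounded index in $H$, so that $A$ meets boundedly many of its left cosets. By Lemma \ref{l:lascar}(2), the core equals $H_C$.
\end{proof}

\section{Stabilisers without Parameters}\label{s:stab}
We shall use two ideals. The given one defines a closure operator, and its invariant part
\[\II^*\coloneqq\{U\sth\sigma(U)\in\II\text{ for all }\sigma\in\Aut(\MM)\}\]
defines the sets over which we minimise.

\begin{definition} A type-definable $X\subseteq A$ is \emph{wide} if it is contained in no member of $\II^*$.\end{definition}
Wideness is preserved by automorphisms. By saturation, the intersection of a chain of at most $\rho$ wide sets is wide, and a wide set contains a wide complete type over any model containing its parameters. We also fix an ultrafilter $p$ on the definable subsets of $A$ which is disjoint from $\II$. Its restriction $p|_M$ to any model $M$ is wide.

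\begin{lmm}\label{l:s1} If $X$ is wide and type-definable over $C$, then $X\cap gXT_\omega$ is wide for every $g\in P_C$.\end{lmm}
\begin{proof} Otherwise, by saturation, there are $j\in\NN$ and a $C$-definable $U$ with $X\subseteq U\subseteq A$ and $U\cap gUT_j\in\II^*$. Let $(a_\alpha)_{\alpha<\theta^+}$ be $C$-indiscernible in $A$ with $g=a_0^{-1}a_1$. Then $U\cap a_\alpha^{-1}a_\beta UT_j\in\II^*$ for all $\alpha<\beta$. As $X$ is wide, $\sigma(U)\notin\II$ for some automorphism $\sigma$. No two of the pieces $(\sigma(a_\alpha),\sigma(U))$ overlap at scale $j$, a contradiction.
\end{proof}

\begin{definition} Let $U\subseteq A$ be definable with $U\notin\II$. A definable $Y\subseteq G$ is \emph{$U$-null at $x$} if $U\cap x^{-1}Y\in\II$. For $X\subseteq\Gamma$, let $\cl_U(X)$ be the set of $y\in\Gamma$ such that, for all definable $Y\subseteq G$ and all $j\in\NN$,
\[YT_j\text{ is $U$-null at every }x\in X\quad\Longrightarrow\quad Y\text{ is $U$-null at }y.\]
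\end{definition}

\begin{lmm}\label{l:closure} Let $X,X'\subseteq\Gamma$ and $g\in\Gamma$.
\begin{enumerate}
\item $XT_\omega\subseteq\cl_U(X)$ and $\cl_U(gX)=g\cl_U(X)$.
\item If $X'\subseteq\cl_U(X)$, then $\cl_U(X')\subseteq\cl_U(X)$.
\item If $X$ is type-definable, then $\cl_U(X)\subseteq XUU^{-1}T_\omega$.
\end{enumerate}
\end{lmm}
\begin{proof} (1) Let $t\in T_\omega$ and $u\in U$. If $xtu\in Y$, then $xu\in YT_\omega$. So $U\cap(xt)^{-1}Y\subseteq U\cap x^{-1}YT_j$, which gives the inclusion. For the equality, replace $Y$ by $gY$.

(2) If $YT_j$ is $U$-null at every point of $X$, so is its subset $YT_{j+1}T_{j+1}$. Hence $YT_{j+1}$ is $U$-null at every point of $X'$, and $Y$ is $U$-null at every point of $\cl_U(X')$.

(3) Let $y\in\cl_U(X)$. As $yU$ is not $U$-null at $y$, for every $j$ the set $yUT_j$ fails to be $U$-null at some point of $X$, and so meets $XU$. By saturation, $yUT_\omega$ meets $XU$.
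\end{proof}

The following is our substitute for the minimisation step of \cite{S10} and \cite{MW15}.

\begin{proposition}\label{p:sanders} Let $U\subseteq A$ be definable with $U\notin\II$, let $X$ be wide, and let $h\in\Gamma$ with $Xh\subseteq H$. Then there are a small set $D$ and a wide $X'\subseteq X$, type-definable over $D$, such that
\[H_DX'h\subseteq\cl_U(X''h)\quad\text{for every wide }X''\subseteq X'.\]
\end{proposition}
\begin{proof} We first find a wide $X'\subseteq X$ with $X'h\subseteq\cl_U(X''h)$ for all wide $X''\subseteq X'$. If there is none, then, taking intersections at limit stages, we build a decreasing sequence $(X_\alpha)_{\alpha<\rho^+}$ of wide subsets of $X$ and points $z_\alpha\in X_\alpha h\setminus\cl_U(X_{\alpha+1}h)$. Choose $Y_\alpha$ and $j_\alpha$ such that $Y_\alpha$ is not $U$-null at $z_\alpha$, while $Y_\alpha T_{j_\alpha}$ is $U$-null at every point of $X_{\alpha+1}h$. Keep $\rho^+$ indices on which $j_\alpha$ has a constant value $j$, and put $U_\alpha=U\cap z_\alpha^{-1}Y_\alpha\notin\II$. For $\alpha<\beta$ we have $z_\beta\in X_{\alpha+1}h$, so
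\[U_\beta\cap z_\beta^{-1}z_\alpha U_\alpha T_j\subseteq U\cap z_\beta^{-1}Y_\alpha T_j\in\II.\]
This is impossible, since $H$ is $\rho$-narrow.

Let $X'$ be type-definable over $D$, and put $L=\cl_U(X'h)$. For $g\in P_D$, the set $X'\cap gX'T_\omega$ is wide by Lemma \ref{l:s1}. By the choice of $X'$ and Lemma \ref{l:closure},
\[L\subseteq\cl_U\big((X'\cap gX'T_\omega)h\big)\subseteq\cl_U(gX'h)=gL.\]
As $P_D$ is symmetric, $P_DL=L$. Also $T_\omega L=LT_\omega=L$ by Lemma \ref{l:closure}. Hence $H_DX'h\subseteq L\subseteq\cl_U(X''h)$ for every wide $X''\subseteq X'$.
\end{proof}

The next lemma removes the parameters $D$. Its first step is the usual bound on the cellularity of a topological group in terms of its index of narrowness; cf.\ \cite{Tk11}.

\begin{lmm}\label{l:descent} Let $C\subseteq D$ be small. For every $g\in H_C$ there is $\sigma\in\Aut(\MM/C)$ with $g\in\sigma(H_D)H_D$.
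\end{lmm}
\begin{proof} Let $\mathcal K$ be the family of finite intersections of the groups $\sigma(H_D)$, for $\sigma\in\Aut(\MM/C)$. By Proposition \ref{p:confined}, its members are normal in $H$, of index at most some small infinite $\nu$. Their cosets form a basis of a topology on $H$, which is invariant under translations and under $\Aut(\MM/C)$.

A family of pairwise disjoint basic sets has size at most $2^\nu$. Indeed, consider basic sets $g_\alpha K_\alpha$ for $\alpha<(2^\nu)^+$, and maps $c_\alpha\colon H\to\nu$ whose fibres are the cosets of $K_\alpha$. Colour $\alpha<\beta$ by $(c_\alpha(g_\beta),c_\beta(g_\alpha))$. By Erd\H os--Rado there is a homogeneous triple $\alpha<\beta<\gamma$. Then $g_\beta K_\alpha=g_\gamma K_\alpha$ and $g_\alpha K_\gamma=g_\beta K_\gamma$, so $g_\alpha g_\beta^{-1}g_\gamma\in g_\alpha K_\alpha\cap g_\gamma K_\gamma$.

Let $O$ be the union of the groups $\sigma(H_D)$, a $C$-invariant open set. Take a maximal family of pairwise disjoint basic subsets $g_\alpha K_\alpha$ of $O$. Its union is dense in $O$ and stable under translation by $\bigcap_\alpha K_\alpha$. As the family is small, this intersection has bounded index in $H$. So the stabiliser $\{x\in H\sth x\overline O=\overline O\}$ of the closure of $O$ is a $C$-invariant subgroup of bounded index in $H$ containing $T_\omega$. By Lemma \ref{l:lascar}, it contains $H_C$. Since $1\in O$, we get $g\in\overline O$, and so $gH_D$ meets $O$.
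\end{proof}

\begin{proposition}\label{p:definable} For every small $C$ we have $H_C=P_C^{12}T_\omega$. In particular, $H_C$ is type-definable over $C$.
\end{proposition}
\begin{proof} Let $W$ be a $C$-definable superset of $P_C^6T_\omega$, and let $q=p|_M$ for a model $M\supseteq C$. As $qq^{-1}\subseteq P_C^2$, by saturation there is $U\in p$ with $P_C^2UU^{-1}P_C^2T_\omega\subseteq W$. Take $h\in q^{-1}$, so that $qh\subseteq P_C^2\subseteq H$. By Proposition \ref{p:sanders} and Lemma \ref{l:closure}(3), there are $y\in qh$ and a small $D$, which we may enlarge to contain $C$, such that $H_Dy\subseteq qhUU^{-1}T_\omega$. Thus $H_D\subseteq W$, and $H_C\subseteq W^2$ by Lemma \ref{l:descent}. Since $W$ is arbitrary, $H_C\subseteq P_C^{12}T_\omega$ by saturation.
\end{proof}

Used in this way, Lemma \ref{l:descent} doubles the exponent. To avoid this loss, we find a model $M$ such that $A^2T_\omega$ contains almost all of $H_M$, and $A$ is dense in a coset of $H_M$.

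\begin{lmm}\label{l:almost} There are a model $M$ and $a\in A$ with the following properties.
\begin{enumerate}
\item If $X$ is wide, $h\in\Gamma$ and $Xh\subseteq H_M$, then $Xh$ meets $A^2T_\omega$.
\item $A\cap H_Ega$ is wide for every $g\in H_M$ and every small $E$.
\end{enumerate}
\end{lmm}
\begin{proof} Write $\cl$ for $\cl_A$, and recall that all the groups $H_E$ are normal in $H$. Apply Proposition \ref{p:sanders} with $U=A$ to a wide complete type $q$ over a model and some $h_0\in q^{-1}$. Let $X'$ and $D$ be the result, and take a model $M\supseteq D$. We claim that
\begin{equation}\label{e:dense}H_M\subseteq\cl(H_E)\quad\text{for every small }E.\tag{$*$}\end{equation}
Indeed, let $X''\subseteq X'$ be a wide complete type over a model containing $M\cup E$, and let $y\in X''h_0$. Then $X''h_0\subseteq H_Ey=yH_E$ by Lemma \ref{l:lascar}(1), whence
\[yH_M=H_My\subseteq\cl(X''h_0)\subseteq y\cl(H_E).\]

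(1) By Proposition \ref{p:sanders}, there are $y\in Xh$ and a small $E$ with $yH_E=H_Ey\subseteq\cl(Xh)$. By \eqref{e:dense} and Lemma \ref{l:closure},
\[1\in yH_M\subseteq\cl(yH_E)\subseteq\cl(Xh)\subseteq XhA^2T_\omega.\]

(2) Let $a$ realise $p|_M$. We may assume that $E$ is a model containing $M$; let $b$ realise $p|_E$. By Lemma \ref{l:lascar}(1), $p|_E\subseteq H_Eb$ and $ga=g'b$ for some $g'\in H_M$. The set $Z=H_Eg'b$ is type-definable by Proposition \ref{p:definable}. Suppose that $A\cap Z\subseteq V$ for some $V\in\II^*\subseteq\II$. As $H_EZT_\omega=Z$, by saturation there are a definable $Y\supseteq Z$ and $j\in\NN$ with $A\cap H_EYT_j\subseteq V$. Then $YT_j$ is $A$-null at every point of $H_E$, so $Y$ is $A$-null at $g'$ by \eqref{e:dense}. But $(g')^{-1}Y\supseteq H_Eb\supseteq p|_E$, so $A\cap(g')^{-1}Y\in p$ by saturation. This contradicts $p\cap\II=\emptyset$.
\end{proof}

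We come to the general form of Theorem \ref{t:main}.

\begin{theorem}\label{t:ideal} Suppose that $A$ is $\theta$-narrow for some proper ideal $\II$ of definable subsets of $A$. Then the subgroup $H=P_\emptyset^{12}T_\omega$ satisfies \textup{(1)}, \textup{(2)} and \textup{(3)} of Theorem \ref{t:main}. If $A^2$ is $\theta$-narrow, then $H$ is normal of bounded index in $\Gamma$.
\end{theorem}
\begin{proof} Take $M$ and $a$ as in Lemma \ref{l:almost}, and let $g\in H$. By Lemma \ref{l:descent}, $g=g_1g_2$ with $g_1\in\sigma(H_M)$ and $g_2\in H_M$, for some $\sigma\in\Aut(\MM)$. Put $E=M\cup\sigma(M)$. The set $X=A\cap H_Eg_2a$ is wide by Lemma \ref{l:almost}(2), and
\[Xa^{-1}g^{-1}\subseteq H_Eg_1^{-1}\subseteq\sigma(H_M).\]
Since wideness is preserved by automorphisms, Lemma \ref{l:almost}(1) also holds for $\sigma(H_M)$. So $Xa^{-1}g^{-1}$ meets $A^2T_\omega$, and $ga\in A^2T_\omega X\subseteq A^3T_\omega$. Thus $Ha\subseteq A^3T_\omega$ and $H\subseteq A^4T_\omega$. With Lemma \ref{l:lascar}(1) and Proposition \ref{p:definable}, this gives (1) and (2).\smallskip

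Whenever $H$ has bounded index in $\Gamma$, it is normal, by Lemma \ref{l:lascar}(2) applied to its normal core. Suppose that $A^2$ is $\theta$-narrow. Then $A^2$ is confined by Lemmas \ref{l:cover} and \ref{l:calibre}. By Lemma \ref{l:confined}, every $A^m$ is confined, so $\Gamma$ is confined and $H$ has bounded index in it.\smallskip

It remains to prove (3). As $H$ is confined, a maximal subset of $H$ whose quotients $x^{-1}y$, $x\ne y$, lie outside $A^2T_\omega$ has size at most $\rho$. So boundedly many left translates of $A^2T_\omega$ cover $H$. If $H$ has bounded index in $\Gamma$, boundedly many cover $A^4$. By saturation, finitely many left translates of $A^2T_i$ then cover $A^4$, for each $i$.

For the converse we adapt Neumann's covering lemma \cite{N54}. Assume that $A^2$ is a $T_i$-rough approximate subgroup for all $i$. Call a set \emph{generic} if every $A^m$ is covered by finitely many of its left translates. Each $A^2T_j$ is generic, by induction on $m$: if $A^m\subseteq FA^2T_{j+2}$ with $F$ finite, then $A^{m+1}\subseteq FA^3T_{j+1}\subseteq F'A^2T_j$ with $F'$ finite.

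Let $W$ be a $\emptyset$-definable symmetric superset of $H$. Choose a definable symmetric $W_0\supseteq H$ and $j$ with $W_0^2T_j\subseteq W$. By (1) and saturation, $A\subseteq BW_0$ for some finite $B\subseteq A$. Then $A^2T_{j+1}\subseteq BW_0^2B^{-1}T_{j+1}\subseteq BWB^{-1}$, so $WB^{-1}$ is generic. Shrink $B$ to be minimal with this last property. Take $b\in B$, and put $V=bWb^{-1}$ and $V'=W(B\setminus\{b\})^{-1}$.

Suppose that $V^3$ is not generic, as witnessed by $A^m$. Given $n$, take a finite $F$ with $A^{m+2n}\subseteq FV\cup FV'$, and $x\in A^m\setminus FV^3$. Then $x(V^2\cap A^{2n})$ misses $FV$, so it lies in $FV'$. For $f\in F$, the set $fV\cap A^n$ is contained in $y(V^2\cap A^{2n})$ for any of its points $y$. Hence finitely many left translates of $V'$ cover $A^n$. So $V'$ is generic, contradicting the minimality of $B$.

Thus $V^3$, and with it $W^3$, is generic. It follows that every $\emptyset$-definable $Y\supseteq H$ is generic. Fix $m$, and for each such $Y$ a finite cover of $A^m$ by left translates of $Y$. Two points of $A^m$ which lie in the same members of all these covers have their quotient in $\bigcap_YY^{-1}Y=H$. So $A^m$ meets at most $2^{|\mathtt L|}$ left cosets of $H$, and $H$ has bounded index in $\Gamma$.
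\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}] A $T_k$-rough measure is a $T_i$-rough measure for all $i\le k$. Passing to a subsequence of the measures, we may therefore assume that $\mu_i(A^2)<\infty$ for all $i$, and for (4) that $\mu_i(A^3)<\infty$ for all $i$. Now apply Lemma \ref{l:measure}, with $Z=A$ and $Z=A^2$ respectively, and Theorem \ref{t:ideal}.
\end{proof}

\begin{remark}\label{r:saturation} Theorem \ref{t:main} holds in any $\aleph_1$-saturated structure. Reduce to the countable language of $(G,\cdot,A,T_i)_{i\in\NN}$. The measures extend to a suitable $\MM$: name the functions $b\mapsto\mu_i(\varphi(G,b))$, pass to an elementary extension whose reduct is sufficiently saturated and homogeneous, take standard parts, and forget the names. The partial type defining $H$ then works in the original structure, where $a$ can be replaced by any realisation of its type over $\emptyset$.
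\end{remark}

\section{Applications to Metric Groups}
A \emph{metric group} is a group with a left invariant metric, and $\bar{\mathbb D}_r$ denotes its closed ball of radius $r$ at the identity. A subset is \emph{$(\ell,r)$-Lipschitz} if right translation by each of its elements is $\ell$-Lipschitz on $\bar{\mathbb D}_r$. A set is \emph{$r$-separated} if its points are at distance greater than $r$ from each other, and $\mathrm N_r(X)$ is the largest size of an $r$-separated subset of $X$.

\begin{proof}[Proof of Corollary \ref{c:metric}] The conditions on the radii give $T_{i+1}^2\subseteq T_i$ and $a^{-1}T_{i+1}a\subseteq T_i$ for $a\in A$. As observed in \cite[Section 3]{RW22}, $\mathrm N_r$ is a left invariant $\bar{\mathbb D}_r$-rough measure. So the ultralimits $\mu_i$ of the functions $\mathrm N_{r_{i,m}}(\cdot)/\mathrm N_{r_{i,m}}(A_m)$ make $A$ $T$-rough definably amenable, with $\mu_i(A^n)\le K_i$. Theorem \ref{t:main} and Remark \ref{r:saturation} give everything but the last assertion.

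Assume $n=3$ and $K_i=K$ for all $i$. We claim that for any $b_1,\ldots,b_d\in A^2$, some point lies in at least $d/K$ of the sets $b_kAT_\omega$. Work first in $G_m$, with $r=r_{i,m}$, and let $Z\subseteq A_m^3$ be $r$-separated of size $\mathrm N_r(A_m^3)$. For $b\in A_m^2$ we have $|Z\cap bA_m\bar{\mathbb D}_r|\ge\mathrm N_r(A_m)\ge|Z|/K$, since otherwise we could enlarge $Z$ by exchanging this part of it for a largest $r$-separated subset of $bA_m$. Averaging over $Z$ and applying \L o\'s's Theorem gives the claim with $T_i$ in place of $T_\omega$, for every $i$. The claim follows by saturation.

Let $t_s$ be the supremum of the sizes of the finite sets $F\subseteq A^sT_\omega$ for which the sets $gAT_\omega$, $g\in F$, are pairwise disjoint. The claim gives $t_2\le K$. For $s\ge2$, take such a set $\{g_1,\ldots,g_d\}\subseteq A^{s+1}T_\omega$, and choose $b_k\in A^2$ with $g_k\in b_kA^{s-1}T_\omega$. If $x\in b_kAT_\omega$, then $x^{-1}g_k\in A^sT_\omega$. So $t_{s+1}\le Kt_s$ by the claim, and $t_4\le K^3$. A set $F$ attaining $t_4$ satisfies $A^4\subseteq FA^2T_\omega$.
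\end{proof}

\section{Optimality}\label{s:examples}
In each example we pass to a sufficiently saturated elementary extension as in Remark \ref{r:saturation}. The group $T_\omega$ will be definable, so every type-definable subgroup of $\Gamma$ lies in some $A^mT_\omega$.

The hypothesis $\mu_i(A^2)<\infty$ cannot be omitted, even for a rough approximate subgroup. As in \cite{HKP22}, the obstruction is a quasimorphism.

\begin{example}\label{x:free} Let $F$ be the free group on $b_0,b_1,\ldots$. For a reduced word $w$, let $\phi(w)$ be the number of occurrences of subwords $b_k^{-1}b_l$ with $k<l$, minus the number of those with $k>l$. Then $\phi(w^{-1})=-\phi(w)$ and $|\phi(vw)-\phi(v)-\phi(w)|\le3$. Moreover, $\phi((b_k^{-1}b_l)^s)=s$ for $k<l$ and $s\in\mathbb Z$. Put $\Lambda=\{w\sth|\phi(w)|\le3\}$. Then $|\phi|\le6m$ on $\Lambda^m$, and the translates $(b_0^{-1}b_1)^s\Lambda$ with $|s|\le9$ cover $\Lambda^2$.

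Let $G$ be free on a basis $B$, and let $\pi\colon G\to F$ be a homomorphism extending a bijection $B\to\Lambda$. Put $A=B\cup B^{-1}\cup\{1\}$ and $T_i=\ker\pi$ for all $i$. Then $A$ is a $T_\omega$-rough $19$-approximate subgroup. For a non-principal ultrafilter $\mathfrak u$ on $B$, the formula
\[\mu(Y)=|\{g\in G\sth B\cap g^{-1}Y\in\mathfrak u\}|\in\NN\cup\{\infty\}\]
defines a left invariant finitely additive measure. We have $\mu(A)=1$, since $B\cap g^{-1}A$ is finite for $g\ne1$. So $A$ is $T$-rough definably amenable.

By compactness, applied to lifts of the $b_k$, the extension contains sequences $(c_\alpha)$ in $A$ of any small length with $(c_\alpha^{-1}c_\beta)^{6m+1}\notin A^mT_\omega$ for all $m$ and all $\alpha<\beta$. If boundedly many left cosets of a subgroup cover $A$, then it contains some such $c_\alpha^{-1}c_\beta$, and so lies in no $A^mT_\omega$.
\end{example}

The usual example of small doubling without small tripling shows that the cube is needed in Theorem \ref{t:main}(4).

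\begin{example} Let $G_n=C_n*\langle g\rangle$, with $C_n$ cyclic of order $n$ and $g$ of infinite order, and let $A_n=C_n\cup\{g,g^{-1}\}$. Take a non-principal ultraproduct, with $T_i=\{1\}$ and the counting measure $\mu$ normalised at $A$. For fixed $m$, the size of $A_n^m$ has order $n^{\lceil m/2\rceil}$. So $\mu(A^2)<\infty$, but finitely many translates of $A^m$ never cover $A^{m+2}$. Hence $\Gamma$ has no type-definable subgroup of bounded index.
\end{example}

Finally, Ruzsa's niveau sets (see \cite{G05}) show that the exponents in Theorem \ref{t:main}(1) and (2) are optimal, even if parameters are allowed and $G$ has finite measure.

\begin{example} Let $B_n\subseteq\mathbb F_2^n$ consist of the vectors of weight at most $n/2-\sqrt n$, and put $G_n=\mathbb F_2^n\times\mathbb F_2$ and $A_n=(B_n\times\{1\})\cup\{0\}$. Take a non-principal ultraproduct as before. By the Central Limit Theorem, $\mu(G)<\infty$.

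Every element of $A_n^2$, and every element of $A_n^3$ with last coordinate $0$, has weight at most $n-2\sqrt n$ in the first factor. On the other hand, an affine subspace of $\mathbb F_2^n$ of codimension $d$ projects onto some $n-d$ coordinates, so it contains a vector of weight at least $n-d$. Hence no definable subgroup of finite index lies in $A^3$ or has a coset in $A^2$, and this persists in elementary extensions.

Now let $K$ be a type-definable subgroup of bounded index. With the logic topology, $G/K$ is a compact group of exponent $2$, hence profinite, so $K$ is an intersection of definable subgroups of finite index. By saturation, $K\not\subseteq A^3$ and $A^2$ contains no coset of $K$. As finitely many translates of $A^2$ cover the abelian group $G$, this applies to every type-definable subgroup of which boundedly many cosets cover $A$.
\end{example}

The set $A$ of Example \ref{x:free} is not given as an ultraproduct of finite sets. We do not know whether the finiteness hypothesis can be omitted for pseudofinite $T_\omega$-rough approximate subgroups.

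\end{document}
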